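\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\runin}[1]{\medskip\noindent\textit{#1}\ }
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}\ }
\begin{document}

\title{Mass and size of the proton for arbitrary motion in the classical string model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relations between the mass, radius and string tension of a baryon are usually derived for a rigidly rotating figure. We remove this assumption and treat every classical state of every connected network of Nambu--Goto strings and point masses. We prove that the least mass at given angular momentum is a minimum over the cuts of the network, each cut being treated as one rotating string with massive ends. For the Y and $\Delta$ baryons the minimizer is the quark--diquark state with the heaviest quark alone at one end, at every angular momentum, and its shape is nonlinearly stable. We also prove that in every motion the tension times the mean string length lies between $1/2$ and $1/\sqrt2$ of the mass in excess of the rest masses, and we bound the mean square radius from both sides.
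\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Most of the mass of visible matter is carried by nucleons, and very little of it is the rest mass of their quarks. The remainder is the energy of quark motion and of the gluon field. At large distances this field is squeezed into tubes of constant tension, which the string model idealizes as Nambu--Goto strings. A meson is then a string with massive ends \cite{CT,BN}. A baryon may be three strings meeting at a junction (Y) \cite{Artru}, a triangle ($\Delta$), a chain, or one string between a quark and a diquark \cite{Sharov98}. One would like to know how heavy and how large these objects can be, and which of them is the lightest.

Tan, Mo and Sun \cite{TMS} studied three equal quarks in steady circular motion. They expressed the proton mass through the tension $a$ and the radius $R$, and at fixed mass they fitted the law $a=0.03025/R$. Exact formulas for rigid rotation under the Nambu--Goto action are known for mesons \cite{CT,Soloviev} and for all the baryon figures above \cite{Sharov98,SW}. A comparison of these rotating solutions favors the quark--diquark figure \cite{Kobzarev,Sharov98}, as do fits to the spectrum \cite{SW}. That figure is stable in the linear approximation, whereas the rotating Y and chain are unstable \cite{Sharov13,tHooft}. For general motion, 't~Hooft states as a qualitative expectation that the largest angular momentum at given energy is reached when one arm of the Y vanishes \cite{tHooft}. The closest proved results known to us are the inequality $J\le M^2/2\pi a$ for one massless open string \cite{Scherk} and the bounds on the Regge slopes of the three-string in Ref.~\cite{PPR}. We have found no sharp bound for general motion with massive quarks, even for a meson.

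Here we derive that bound for any network, with any tensions and masses, and we determine the states that reach it. We also show that the inverse proportionality of Ref.~\cite{TMS} holds, within a factor $\sqrt2$, for every motion. In Sec.~\ref{sec2} we state the assumptions and treat the nonrelativistic case. In Sec.~\ref{sec3} we obtain the relativistic mass bound, the stability of the lightest state, and the bounds on the size. Section~\ref{sec4} concludes.

\section{Proton structures without relativistic effect}\label{sec2}
We set $c=1$ and make the following assumptions.
\begin{enumerate}
\item A hadron is a finite connected graph. Each edge $e$ is a string of tension $a_e>0$, and $a_{\min}$ is the smallest tension.
\item Each vertex $\alpha$, whether quark or junction, is a spinless point of mass $m_\alpha\ge0$. We write $S=\sum m_\alpha$.
\item The strings may have any shape and any motion. An edge may have zero length, as it does inside a pointlike diquark.
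\end{enumerate}
The total momentum is zero, $M$ is the energy, and $J$ is the magnitude of the angular momentum. Each edge is a Lipschitz curve $\bx(\sigma)$, $0\le\sigma\le1$. The symbol $\int d\sigma$ includes the sum over edges, and $a$ under it is the tension of the edge. Thus
\begin{equation}
V=\int a|\bx'|\,d\sigma
\end{equation}
is the sum of tension times length.

A \emph{cut} divides the vertices into two nonempty sets $A$ and $B$, of total masses $m_A$ and $m_B$. Its tension $T$ is the sum of the tensions of the edges joining $A$ to $B$. We admit one further cut, the \emph{fold}, in which one set is empty and $T=2a_{\min}$. It describes an edge pulled out into a hairpin. The smallest tension of any cut is denoted by $T_0$. With equal tensions, $T_0=a$ for the Y and $T_0=2a$ for the $\Delta$.

Cuts appear when the network is sliced along the levels of a function. We borrow this device from the symmetrization of functions on metric graphs \cite{Friedlander,BL,BKKM}. Let $\xi$ be a nonconstant real Lipschitz function on the network, for instance a coordinate. Let $y_0<\dots<y_N$ list its minimum, its maximum and its values at the vertices. For $k=1,\dots,N$, the vertices with $\xi\le y_{k-1}$ and those with $\xi\ge y_k$ form a cut $(A_k,B_k)$ of tension $T_k$. Every edge from $A_k$ to $B_k$ traverses $[y_{k-1},y_k]$. If one set is empty, some edge traverses this interval twice. So for $y_{k-1}\le y<\tilde y\le y_k$,
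\begin{equation}\label{slice}
\int_{y<\xi<\tilde y}a|\xi'|\,d\sigma\ \ge\ T_k(\tilde y-y).
\end{equation}

Without relativity the strings carry only potential energy, and $M=S+E_{\rm kin}+V$. Assume here that at least two vertices are massive. Let $I=\sum m_\alpha|\bx_\alpha|^2$, measured from the center of mass. The Cauchy--Schwarz inequality gives $J^2\le2IE_{\rm kin}$. The seminorm
\[
\|\xi\|=\min_b\Big[\sum m_\alpha(\xi_\alpha-b)^2\Big]^{1/2}
\]
equals $\sqrt\mu$ on the indicator of one side of a cut, where $\mu=m_Am_B/S$. Put $\kappa=\max_{\rm cuts}\sqrt\mu/T$. On the vertices, $\xi-y_0$ is the sum of the indicators of the $B_k$ with weights $y_k-y_{k-1}$. Hence Eq.~(\ref{slice}) gives $\|\xi\|\le\kappa\int a|\xi'|d\sigma$. Adding the squares for the three coordinates and using the triangle inequality, we find $I\le\kappa^2V^2$. Therefore $M-S\ge V+J^2/2\kappa^2V^2$, and minimizing over $V$ gives
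\begin{equation}\label{NR}
M\ \ge\ S+\frac32\min_{\rm cuts}\left(\frac{T^2J^2}{\mu}\right)^{1/3}.
\end{equation}
Equality holds when the two sides of the best cut are two points on a circular orbit. For three quarks of mass $m$, the symmetric rotating Y has $M-S=\frac32(3a^2J^2/m)^{1/3}$, which is $2^{1/3}$ times the least value.

The size follows from the virial theorem for a potential of degree one. In a time average,
\begin{equation}\label{NRvir}
\av V=\tfrac23(M-S).
\end{equation}
For light quarks the strings carry most of the momentum, and both arguments have to be replaced.

\section{Proton structures with relativistic effect}\label{sec3}
The action is minus the sum of the world-sheet areas times $a_e$ and the proper times of the vertices times $m_\alpha$. A \emph{state} at one instant consists of the curves $\bx(\sigma)$, a bounded momentum density $\bp(\sigma)$, and vertex momenta $\bp_\alpha$. The energy density and the vertex energies are
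\begin{equation}\label{dens}
\varepsilon=\sqrt{\bp^2+a^2\bx'^2},\qquad E_\alpha=\sqrt{m_\alpha^2+\bp_\alpha^2}.
\end{equation}
Let $dE$ and $d\bP$ be the distributions of energy and momentum on the network, vertices included. Then
\begin{equation}
M=\int dE,\quad \int d\bP=0,\quad J=\Big|\int\bx\times d\bP\Big|.
\end{equation}
Physical states also obey $\bp\cdot\bx'=0$. The mass bound does not need this constraint, so we do not impose it there. The states constructed to attain the bound satisfy it.

\runin{The rotating segment.}
Given a cut, put all of $A$ at one point and all of $B$ at another, stretch the edges of the cut straight between them, and give the other edges zero length. For the fold, one of the points is the tip of the hairpin. Let the segment rotate with angular velocity $\omega$. An end of mass $m$ is at distance $v/\omega$ from the axis, where \cite{CT,Soloviev}
\begin{equation}\label{end}
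m\omega v=Ts^2,\qquad s=\sqrt{1-v^2}.
\end{equation}
The part between the axis and this end has momentum $T/\omega$, so the total momentum vanishes. The energy and angular momentum of this part are
\begin{align}
E_h&=\frac ms+\frac T\omega\arcsin v,\label{Eh}\\
J_h&=\frac{T}{2\omega^2}(\arcsin v+vs)=\frac{T}{\omega^2}\int_s^1\frac{u^2\,du}{W(u)}.\label{Jh}
\end{align}
Here $W(u)=\sqrt{1-u^2}$ for $0\le u\le1$, and we set $W(u)=0$ for $u>1$. For $m=0$ we have $v=1$ and $m/s=0$.

We need a variational form of these known formulas. Define
\begin{align}
\Psi(T,q)&=\int_q^\infty W(\omega h/T)\,dh,\\
U(T,m,\omega)&=\min_{q\ge0}\big[\sqrt{m^2+q^2}+\Psi(T,q)\big].\label{U}
\end{align}
The function $\Psi$ increases with $T$ and decreases with $q$, strictly so where it is positive. The bracket in Eq.~(\ref{U}) is convex in $q$, and by Eq.~(\ref{end}) its unique minimum is at $q=Ts/\omega$. This gives
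\begin{gather}
U=ms+\frac{T}{2\omega}(\arcsin v+vs)=E_h-\omega J_h,\nonumber\\
\partial_\omega U=-J_h,\qquad \partial_mU=s.\label{dU}
\end{gather}
Up to a factor $\omega$, this is one end's share of the generating function of Ref.~\cite{Soloviev}. As $\omega$ grows, $v$ does not increase, so $J_h$ falls strictly from $\infty$ to $0$. For $J>0$ the mass of the segment is therefore
\begin{equation}\label{Mcut}
\begin{split}
\mathcal M(T,m_A,m_B;J)=\min_{\omega>0}\big[&\omega J+U(T,m_A,\omega)\\
&+U(T,m_B,\omega)\big].
\end{split}
\end{equation}
The minimum is attained only at the physical $\omega$, for which $J=J_{h,A}+J_{h,B}$. We put
\begin{equation}\label{Mstar}
M_*(J)=\min_{\rm cuts}\mathcal M(T,m_A,m_B;J).
\end{equation}
This function is continuous and strictly increasing. If all masses vanish, then $U=\pi T/4\omega$ and $M_*=\sqrt{2\pi T_0J}$. Since $U(T,\lambda m,\omega/\lambda)=\lambda U(T,m,\omega)$, each cut obeys the scaling law
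\begin{equation}\label{scale}
\mathcal M(T,\lambda m_A,\lambda m_B;\lambda^2J)=\lambda\mathcal M(T,m_A,m_B;J).
\end{equation}
We now show that no state is lighter than $M_*(J)$.

\runin{One coordinate.}
Let $\xi$ be a real Lipschitz function on the network. Let $d\eta$ be a real distribution of total zero, with bounded density $\eta(\sigma)$ and vertex values $\eta_\alpha$. Suppose that $j=\int\xi\,d\eta>0$. We shall prove
\begin{equation}\label{scalar}
\begin{split}
\mathcal E&\equiv\int\sqrt{\eta^2+a^2\xi'^2}\,d\sigma+\sum\sqrt{m_\alpha^2+\eta_\alpha^2}\\
&\ge M_*(j).
\end{split}
\end{equation}
Denote the string integral in $\mathcal E$ by $\mathcal E_s$.

Slice the network as in Sec.~\ref{sec2}, and put
\begin{gather*}
z(y)=\int_{\xi\le y}|\eta|\,d\sigma,\qquad Z=\int|\eta|\,d\sigma,\\
q_k=\sum_{A_k}|\eta_\alpha|,\qquad q_k'=\sum_{B_k}|\eta_\alpha|.
\end{gather*}
The $q_k$ are nondecreasing, and $q_k+q_k'$ does not depend on $k$. Filling the jumps of the graph of $z(y)$ with vertical segments gives a monotone curve $\Gamma$ from $(y_0,0)$ to $(y_N,Z)$. Divide it into consecutive closed arcs $\Gamma_k$ lying over $[y_{k-1},y_k]$.

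A piece of $\Gamma_k$ with increments $\delta y,\delta z$ corresponds to a portion of string on which $\int|\eta|d\sigma=\delta z$. A level set of $\xi$ is shared between neighboring pieces if necessary. By Eq.~(\ref{slice}) and the triangle inequality, this portion contributes at least $(T_k^2\delta y^2+\delta z^2)^{1/2}$ to $\mathcal E_s$. Refining the pieces, we get
\begin{equation}\label{arc}
\mathcal E_s\ge\sum_k\int_{\Gamma_k}\sqrt{T_k^2dy^2+dz^2}.
\end{equation}

Next let $f(y)=\int_{\xi>y}d\eta=-\int_{\xi\le y}d\eta$. For $y_{k-1}<y<y_k$, these two forms show that $|f|\le g$, where on $\Gamma_k$
\begin{equation}
g=\min(z+q_k,\ Z-z+q_k').
\end{equation}
Consequently
\begin{equation}\label{jg}
j=\int_{y_0}^{y_N}f\,dy\le\int_\Gamma g\,dy.
\end{equation}
A general state has no angular velocity, so we assign one to it:
\begin{equation}
\frac1\omega=\max_k\,\max_{\Gamma_k}\frac g{T_k},\qquad u=\frac{\omega g}{T_k}\in[0,1].
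\end{equation}
Let the maximum be reached on $\Gamma_n$, at a point with $z=z_*$. Because $(u,W(u))$ is a unit vector,
\begin{equation}\label{calib}
\sqrt{T_k^2dy^2+dz^2}\ \ge\ \omega g\,dy+W(u)\,dz.
\end{equation}
Equations (\ref{arc}), (\ref{jg}) and (\ref{calib}) give
\begin{equation}\label{Es}
\mathcal E_s\ge\omega j+\int_\Gamma W(u)\,dz.
\end{equation}

The last integral involves many cuts, and we must reduce it to one. Consider the part of $\Gamma$ before the maximum point. There $\Gamma_k$ covers an interval $[z_{k-1},z_k]$, with $0=z_0\le\dots\le z_n=z_*$. On this interval
\[
u\le\Lambda_k(z)\equiv\omega(z+q_k)/T_k .
\]
We claim that a single index $i\le n$ satisfies
\begin{equation}\label{dom}
\Lambda_i\ge\Lambda_k\ \text{ on }[z_{k-1},z_k],\qquad k=1,\dots,n.
\end{equation}
For one interval, take $i=1$. Suppose that some $i<k$ serves for the first $k-1$ intervals. Since $q_i\le q_k$, the ratio $\Lambda_k/\Lambda_i$ is nonincreasing for $z>0$. So either $\Lambda_k\le\Lambda_i$ for all $z\ge z_{k-1}$, or $\Lambda_k\ge\Lambda_i$ for all $0\le z\le z_{k-1}$. In the first case we keep $i$, and in the second we replace it by $k$. This proves Eq.~(\ref{dom}) by induction.

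In particular $\Lambda_i(z_*)\ge1$, so $W(\Lambda_i)$ vanishes beyond $z_*$. As $W$ is nonincreasing,
\begin{equation}\label{left}
\int_0^{z_*}W(u)\,dz\ge\int_0^\infty W(\Lambda_i)\,dz=\Psi(T_i,q_i).
\end{equation}
The same argument from the other end, with $Z-z$ and $q_k'$, gives an index $l\ge n$ such that
\begin{equation}\label{right}
\int_{z_*}^ZW(u)\,dz\ge\Psi(T_l,q_l').
\end{equation}
By the symmetry between the two ends we may assume $T_i\le T_l$. Since $q_l'\le q_i'$,
\begin{equation}\label{same}
\Psi(T_l,q_l')\ge\Psi(T_i,q_i').
\end{equation}
Both ends now refer to the cut $i$. For the vertices, the triangle inequality gives
\begin{equation}\label{vert}
\sum\sqrt{m_\alpha^2+\eta_\alpha^2}\ge\sqrt{m_{A_i}^2+q_i^2}+\sqrt{m_{B_i}^2+q_i'^2}.
\end{equation}
Combining Eq.~(\ref{Es}) with Eqs.~(\ref{left})--(\ref{vert}) and the definitions (\ref{U}), (\ref{Mcut}), we obtain
\begin{equation}\label{last}
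\begin{split}
\mathcal E&\ge\omega j+U(T_i,m_{A_i},\omega)+U(T_i,m_{B_i},\omega)\\
&\ge M_*(j),
\end{split}
\end{equation}
which is Eq.~(\ref{scalar}).

\runin{Three coordinates.}
Take the third axis along the angular momentum. Then $J=j_1+j_2$, with
\[
j_1=\int x_1\,dP_2,\qquad j_2=-\int x_2\,dP_1 .
\]
Suppose first that $j_2\le0$. Equation~(\ref{scalar}) with $\xi=x_1$ and $d\eta=dP_2$ gives
\begin{equation}\label{case1}
M\ge\mathcal E\ge M_*(j_1)\ge M_*(J).
\end{equation}
A quarter turn of the axes exchanges $j_1$ and $j_2$, so this also covers $j_1\le0$.

If both are positive, put $c_1^2=j_1/J$ and $c_2^2=j_2/J$, so that $c_1^2+c_2^2=1$. The Cauchy--Schwarz inequality gives
\begin{align*}
\varepsilon&\ge c_1\sqrt{p_2^2+a^2x_1'^2}+c_2\sqrt{p_1^2+a^2x_2'^2},\\
E_\alpha&\ge c_1\sqrt{c_1^2m_\alpha^2+p_{\alpha2}^2}+c_2\sqrt{c_2^2m_\alpha^2+p_{\alpha1}^2}.
\end{align*}
Hence $M\ge c_1\mathcal E_1+c_2\mathcal E_2$. Here $\mathcal E_1$ is the functional (\ref{scalar}) for $(x_1,dP_2)$ with masses $c_1m_\alpha$, and $\mathcal E_2$ is that for $(x_2,-dP_1)$ with masses $c_2m_\alpha$. By Eqs.~(\ref{scalar}) and (\ref{scale}), $\mathcal E_1\ge c_1M_*(J)$ and $\mathcal E_2\ge c_2M_*(J)$. Thus $M\ge M_*(J)$ in this case too. We have proved our main result.

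\result{1}\emph{Every state of every network with angular momentum $J>0$ satisfies
\begin{equation}\label{main}
M\ \ge\ \min_{\rm cuts}\mathcal M(T,m_A,m_B;J).
\end{equation}
The rotating segment of a minimizing cut attains the bound.}

\runin{The best cut of a baryon.}
Two rules shorten the list of cuts. Each compares the brackets in Eq.~(\ref{Mcut}) at every $\omega$, so it holds at every $J$.

First, $\partial_mU=s$ increases strictly with $m$, so $U$ is strictly convex in $m$. At equal tension, a more balanced division of the mass is therefore strictly lighter. Since $U$ increases with $T$, the fold is strictly heavier than any cut with $T\le2a_{\min}$ and $m_A,m_B>0$.

Second, each side of a minimizing cut is connected. By Eqs.~(\ref{U}) and (\ref{dU}), at fixed $\omega$ we have $U=m+T\phi(m/T)$, with $\phi$ positive and decreasing. Suppose that $A$ consists of two parts with no edge between them. Their masses add to $m_A$, and the tensions attaching them to $B$ add to $T$. One part thus has a ratio of mass to tension at least $m_A/T$. Cutting off this part alone lowers $T$ and does not lower $m/T$ on either side. The new cut is strictly lighter.

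Now take equal tensions $a$ and quark masses $m_1\ge m_2\ge m_3>0$. For the Y with a junction of any mass $m_0\ge0$, the rules leave only the cuts through one arm. For the $\Delta$, every cut has tension $2a$. In both cases the most balanced choice isolates $m_1$. We obtain the sharp bounds
\begin{align}
M_{\rm Y}&\ge\mathcal M(a,\,m_1,\,m_2+m_3+m_0;\,J),\label{Y}\\
M_\Delta&\ge\mathcal M(2a,\,m_1,\,m_2+m_3;\,J).\label{D}
\end{align}
For a meson the bound is $\mathcal M(a,m_1,m_2;J)$. Equation~(\ref{Y}) proves the expectation of Ref.~\cite{tHooft} in a precise form and extends it to all masses. In the massless limit, the symmetric rotating Y has $M^2=3\pi aJ$ and is $\sqrt{3/2}$ times heavier than the lightest state.

\runin{The lightest state and its stability.}
Assume in this part that every minimizing cut has $m_A,m_B>0$. We have just seen that this is true for mesons and for Y and $\Delta$ baryons with massive quarks.

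Suppose first that Eq.~(\ref{scalar}) is an equality, so that every step of its proof is one. Write $T,q,q'$ for $T_i,q_i,q_i'$. By Eq.~(\ref{last}), the cut $i$ is minimizing, $j=J_{h,A}+J_{h,B}$, and
\[
q=Ts_A/\omega,\qquad q'=Ts_B/\omega .
\]
Both numbers lie in $(0,T/\omega)$. Equality in Eq.~(\ref{same}) gives $(T_l,q_l')=(T,q')$. Equality in Eq.~(\ref{vert}) makes $|\eta_\alpha|$ proportional to $m_\alpha$ on each side, so $\eta_\alpha\ne0$ at every massive vertex.

Let $\Gamma'$ be the part of $\Gamma$ on which $u<1$. There, equality in Eq.~(\ref{calib}) means $T_k\,dy=u\,dz/W(u)$, so sets that are negligible for $dz$ are negligible for $dy$. Consider $\Gamma'$ before the maximum point. By equality in Eq.~(\ref{left}), up to a negligible set it covers $0<z<T/\omega-q$ and has $u=\Lambda_i(z)$. Since $u\le\Lambda_k\le\Lambda_i$, any arc $\Gamma_k$ that meets it in positive measure has $\Lambda_k\equiv\Lambda_i$, that is, $(T_k,q_k)=(T,q)$. On this part we therefore have
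\begin{equation}\label{prof}
g=\frac{Tu}\omega,\qquad dy=\frac{u\,du}{\omega W(u)},\qquad s_A<u<1.
\end{equation}
It contributes $v_A/\omega$ to $\int dy$ and, by Eq.~(\ref{Jh}), $J_{h,A}$ to $\int g\,dy$. The part after the maximum point likewise contributes $v_B/\omega$ and $J_{h,B}$.

These contributions exhaust $\int_\Gamma g\,dy=j$. The rest of $\Gamma$, on which $g=T_k/\omega>0$, thus has no extent in $y$. Every arc $\Gamma_k$ then meets $\Gamma'$ in positive measure, and so $q_k=q$ for all $k$. It follows that no massive vertex lies strictly between $y_0$ and $y_N$. Those of $A$ lie at $y_0$, those of $B$ lie at $y_N$, and
\begin{equation}\label{length}
y_N-y_0=(v_A+v_B)/\omega .
\end{equation}
Finally, Eqs.~(\ref{jg}) and (\ref{prof}) give $f=g=(T/\omega)W(\omega|y-\bar y|)$ with $\bar y=y_0+v_A/\omega$. This is the momentum distribution of rigid rotation about $\bar y$.

Now let a state in three dimensions have $M=M_*(J)$. Suppose that $j_1,j_2>0$ for every choice of the first axis. Then $\mathcal E_1$ always attains its bound, and by Eq.~(\ref{scale}) the scaled problem has the same minimizing cuts. So for every choice of axis, $x_1$ takes exactly two values on the massive vertices. A generic choice shows that these vertices project to exactly two points of the $(x_1,x_2)$ plane. An axis perpendicular to the line through these points gives only one value, which is a contradiction.

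We may therefore assume $j_2\le0$, with equality throughout Eq.~(\ref{case1}). This forces $x_2$ and $x_3$ to be constant, $dP_1=dP_3=0$, and $j_1=J$. By the one-coordinate case, the state is the rotating segment of a minimizing cut.

Stability follows by the usual argument for constrained minimizers \cite{CL}. Take any sequence of states whose masses and angular momenta tend to $M_*(J)$ and $J$. Translate one vertex to the origin, and parametrize each edge so that $\varepsilon$ is constant on it. By Eq.~(\ref{dens}), $\bx'$, $\bp$ and $\bp_\alpha$ are uniformly bounded. Along a subsequence, $\bx$ converges uniformly, $\bx'$ and $\bp$ converge weakly, and the $\bp_\alpha$ converge. The total momentum and the angular momentum pass to the limit. The energy is convex in $(\bx',\bp,\bp_\alpha)$, so it cannot increase in the limit. By Result~1 the limit has $M=M_*(J)$, and hence it is a rotating segment. No such sequence can therefore stay a fixed distance away from the rotating segments.

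\result{2}\emph{Let $J>0$, and let every minimizing cut have $m_A,m_B>0$. Then only the rotating segments of these cuts attain the bound (\ref{main}). Moreover, for every $d>0$ there is a $\delta>0$ with the following property. Any state whose mass and angular momentum are within $\delta$ of $M_*(J)$ and $J$ lies within distance $d$ of such a segment, of length (\ref{length}), with the massive vertices of $A$ within $d$ of one end and those of $B$ within $d$ of the other.}
\medskip

Mass and angular momentum are conserved. A slightly disturbed lightest state thus keeps its shape and size for as long as the motion exists. No linearization is involved, and it does not matter how the motion is continued when an arm collapses, provided that the conservation laws hold.

\runin{Tension and radius.}
By a \emph{motion} we mean a family of states, defined for all $t\ge0$, whose energy--momentum tensor is conserved in the sense of distributions. This allows kinks and collisions. The spatial stress is $(p_ip_j-a^2x_i'x_j')\,d\sigma/\varepsilon$ on a string and $p_{\alpha i}p_{\alpha j}/E_\alpha$ at a vertex. Define
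\begin{gather*}
K=\int\frac{\bp^2}\varepsilon\,d\sigma+\sum\frac{\bp_\alpha^2}{E_\alpha},\\
D=\int\frac{a^2\bx'^2}\varepsilon\,d\sigma,\qquad Q=\sum\frac{m_\alpha^2}{E_\alpha},
\end{gather*}
omitting terms of zero energy. By Eq.~(\ref{dens}), $K+D+Q=M$. Conservation of the tensor gives
\[
\frac d{dt}\int\bx\cdot d\bP=K-D .
\]
The integral on the left is bounded, because the total momentum vanishes and the diameter of the network is at most $M/a_{\min}$. Let $\av{\cdot}$ denote the long-time average, taken along any sequence of growing intervals for which the averages converge. Then
\begin{equation}\label{vir}
\av K=\av D,\qquad 2\av D+\av Q=M.
\end{equation}
For a massless loop this is the familiar statement that the mean square velocity is $1/2$ \cite{VS}.

Since $a|\bx'|\le\varepsilon$ and $m_\alpha\le E_\alpha$, we have $V\ge D$ and $Q\le S$. Equation~(\ref{vir}) then gives $\av V\ge(M-S)/2$. For the opposite direction we use
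\[
\sqrt8\,a|\bx'|\le\frac{2a^2\bx'^2}\varepsilon+\varepsilon,\qquad
2m_\alpha\le\frac{m_\alpha^2}{E_\alpha}+E_\alpha .
\]
Summing gives $\sqrt8\,V+2S\le2D+Q+M$, and the right side has average $2M$.

Let $\mathbf X$ be the center of energy, and define the radius $r$ by $Mr^2=\int|\bx-\mathbf X|^2dE$. The Cauchy--Schwarz inequality gives $Q\ge S^2/M$, so
\begin{equation}\label{KD}
\av K=\av D\le(M^2-S^2)/2M .
\end{equation}
It also gives $J\le(Mr^2K)^{1/2}$ at each instant, and hence
\begin{equation}\label{rlow}
J^2\le M\av{r^2}\av K .
\end{equation}

To bound $r$ from above, apply Eq.~(\ref{scalar}) to the same network with all masses set to zero. Take $\xi=x_1-X_1$ and $d\eta=\lambda\xi\,dE$ with $\lambda>0$. Write $I_1=\int\xi^2dE$ and $D_1=\int a^2\xi'^2d\sigma/\varepsilon$. Then $j=\lambda I_1$, and the Cauchy--Schwarz inequality gives
\[
2\pi T_0\lambda I_1\le\mathcal E^2\le M(\lambda^2I_1+D_1).
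\]
The choice $\lambda=\pi T_0/M$ yields $I_1\le M^2D_1/\pi^2T_0^2$. This is a weighted form of the spectral gap inequalities for metric graphs \cite{Nicaise,Friedlander,BL}. Adding the three coordinates, we find $r^2\le MD/\pi^2T_0^2$. Together with Eqs.~(\ref{KD}) and (\ref{rlow}), this completes the proof of the last result.

\result{3}\emph{Every motion of every network with $M>S$ satisfies}
\begin{gather}
\frac{M-S}2\ \le\ \av V\ \le\ \frac{M-S}{\sqrt2},\label{V}\\
\frac{2J^2}{M^2-S^2}\ \le\ \av{r^2}\ \le\ \frac{M^2-S^2}{2\pi^2T_0^2}.\label{r}
\end{gather}

None of the four constants can be improved uniformly over networks and masses. Both bounds in Eq.~(\ref{r}) are equalities for the massless rotating segment of tension $T_0$, which has $r^2=1/2\omega^2$ and $M=\pi T_0/\omega$. The lower one strengthens, for strings, M{\o}ller's bound $J/M$ on the size of a spinning body \cite{Moller}. For Eq.~(\ref{V}), let three equal quarks oscillate radially through the junction of a symmetric Y, as in the longitudinal motions of Ref.~\cite{BBHP}. Then $V=D$, so $\av V\le M/2$, and the lower constant is approached as $m\to0$. The upper constant is attained by a massless kinked loop \cite{GV},
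\[
\bx=\tfrac12\big(b(t+\sigma),\,b(t-\sigma),\,0\big),
\]
with $b$ of period one and $b'=\pm1$, on which $a|\bx'|=\varepsilon/\sqrt2$. The value $2/3$ of Eq.~(\ref{NRvir}) and the value $2/\pi$ of massless rigid rotation \cite{Soloviev} lie between the two constants.

For the proton we take the parameters of Ref.~\cite{TMS}, $M=0.94$~GeV and $m=5$~MeV. Let $R$ be the average length of the three arms of the Y, which is the radius used there when the motion is circular. Then $V=3aR$, and for every motion
\begin{equation}\label{aR}
\frac{0.0304}{\av R}\ \le\ a\ \le\ \frac{0.0431}{\av R},
\end{equation}
with $a$ in GeV$^2$ and $R$ in fm. Read in these units, the fitted coefficient $0.03025$ lies just below the window. There is no conflict, because Ref.~\cite{TMS} assigns the quarks the speed $\omega R/\sqrt{1+\omega^2R^2}$, whereas in the Nambu--Goto model it is $\omega R$. For $a=0.176$~GeV$^2$, Eq.~(\ref{r}) gives $\av{r^2}^{1/2}<0.24$~fm for the Y and $\av{r^2}^{1/2}<0.12$~fm for the $\Delta$.

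\section{Conclusion}\label{sec4}
The leading classical Regge trajectory of any network of strings and point masses is the finite minimum (\ref{main}). The trajectory of a single rotating segment has long been known. What is added here is the proof that no bending, vibration or branching gives a lighter state. For the Y and $\Delta$ baryons this singles out the quark--diquark figure at all masses and angular momenta, and it shows that the shape of this figure is stable beyond the linear approximation.

The inverse proportionality between tension and radius found in Ref.~\cite{TMS} holds for all motions, in the form of Eqs.~(\ref{V}) and (\ref{aR}). We derived it with a constant tension. It therefore compares models of equal mass and different tension, and it has no bearing on asymptotic freedom. With the usual tension, no classical motion gives the proton a root mean square energy radius above $0.24$~fm.

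We have left out quark spin, string breaking and quantum fluctuations, and we have not addressed the existence of solutions for all time. The bounds on the size, unlike the bound on the mass, are not claimed to be optimal for each fixed network and set of masses. Finding their optimal form is a natural next step.

\end{document}
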